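\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Viscous shocks in the modular Burgers equation]{\bf A short proof of asymptotic stability \\ of viscous shocks \\ in the modular Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le, Pelinovsky, and Poullet proved that the standing viscous shock of the modular Burgers equation is asymptotically stable under exponentially decaying perturbations. We give a short proof of their theorem. The total flux satisfies a linear homogeneous advection--diffusion equation on the whole line. Comparison with a constant shows that there is a single, slowly moving interface, and comparison with an exponential function gives the decay in time. The proof yields an exponential rate of convergence and allows a wider range of weights. The same lemmas give asymptotic stability under $H^2$ perturbations with neither symmetry nor weight.
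\end{abstract}

\maketitle

\section{Introduction}

Waves in dissipative media with a piecewise linear response are modeled by the modular Burgers equation
\begin{equation}
\label{Burgers}
w_t = |w|_x + w_{xx}, \qquad t > 0, \quad x \in \R.
\end{equation}
The equation is linear away from the zeros of $w$, which are called interfaces. Across an interface, $w_{xx}$ has a jump, and the position of this jump is one of the unknowns.

Le, Pelinovsky, and Poullet \cite{LPP} proved that the standing viscous shock of (\ref{Burgers}) is asymptotically stable under odd perturbations in $H^2$ and, as their main result, under general perturbations with exponential decay in space. In the latter case, they prescribe the speed of the interface and solve a Dirichlet problem on each side of it by a fixed-point argument. Matching the slopes of the two solutions gives an integral equation of Abel type for the speed. This equation is inverted by the Laplace transform and solved by a second fixed-point argument. Whether the exponential weight can be removed is left open in \cite{LPP}.

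{\em Our aim is to prove the main theorem of \cite{LPP} without solving a free-boundary problem.} We work with the total flux, normalized to vanish on the shock:
\begin{equation}
\label{flux}
q := w_x + |w| - 1.
\end{equation}
Since $w_t = q_x$ and $|w|_t = \sgn(w) w_t$, it satisfies
\begin{equation}
\label{flux-eq}
q_t = q_{xx} + b q_x, \qquad b := \sgn(w).
\end{equation}
Using only $|b| \leq 1$, one sees that $q$ and $q_x$ stay small if they are small initially. At every zero of $w$ we then have $w_x = 1 + q > 0$. Hence there is only one zero $\xi(t)$, and its speed $\xi' = -q_x/(1+q)$ is small. Once this is known, $e^{-\lambda t - \alpha |x - \xi(t)|}$ is a supersolution of (\ref{flux-eq}) for suitable $\alpha, \lambda > 0$, so that $q$ decays. Finally, $w$ is recovered from $q$ by integrating (\ref{flux}) from the interface.

For smooth fluxes, stability of scalar viscous shocks goes back to Il'in and Oleinik \cite{IO}, who used the maximum principle. We refer to \cite{Sat} for exponential weights, to \cite{FS} for the $L^1$ theory, and to \cite{DYY} for recent results on nonlocalized perturbations with a uniformly convex flux. These works do not cover (\ref{Burgers}). Coalescence of several interfaces in (\ref{Burgers}) was studied in \cite{PdR} and, for all locally Lipschitz fluxes, in \cite{LPdR}. We construct the solution from the same integral equation as in \cite{LPdR}. We know of no proof of the stability theorem of \cite{LPP} other than the original one.

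The maximum principle for the total flux is a known source of gradient bounds for viscous conservation laws, see for instance \cite[Section 3]{FoS}. Flux variables are also used to remove the translational eigenvalue in the spectral analysis of shocks \cite{BHLZ}. The decomposition of the solution around its zero and the choice of norms are taken from \cite{LPP}. {\em The contribution of this paper is the observation that the flux alone controls the number of interfaces, the speed of the interface, and two derivatives of the perturbation.} Apart from textbook facts about the heat equation on the line, the proof is self-contained.

Section \ref{sec-main} states the results, and Section \ref{sec-preliminary} contains four lemmas on the flux. Perturbations in $H^2$ are treated in Section \ref{sec-H2}. The main theorem is proved in Section \ref{sec-exp}, which does not depend on Section \ref{sec-H2}. Section \ref{sec-conclusion} lists some remaining questions.

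\section{Main results}
\label{sec-main}

We write $\R_+ := (0,\infty)$ and $S_T := (0,T) \times \R$, and we abbreviate $f(t,\cdot)$ to $f(t)$. For $\alpha \geq 0$, the space $W^{k,\infty}_{\alpha}$ on $\R$ is defined by the norm
$$
\| f \|_{W^{k,\infty}_{\alpha}} := \sum_{j=0}^k \| e^{\alpha |\cdot|} f^{(j)} \|_{L^{\infty}}.
$$
We set $L^{\infty}_{\alpha} := W^{0,\infty}_{\alpha}$ and $W^{k,\infty} := W^{k,\infty}_0$. A {\em solution} of (\ref{Burgers}) is a function that is bounded on every $S_T$ and satisfies the equation and the initial condition $w(0) = w_0$ in the sense of distributions. Uniqueness is asserted in this class, which contains the classes used in \cite{LPP}.

{\em The standing viscous shock} is $W_0(x) := \sgn(x) (1 - e^{-|x|})$. It satisfies
\begin{equation}
\label{shock}
W_0' + |W_0| = 1.
\end{equation}
We write $w_0 = W_0 + u_0$ and, as in \cite{LPP}, place the origin at the initial interface, so that $u_0(0) = 0$. We say that $w$ has a {\em single interface} $\xi$ if
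\begin{equation}
\label{single}
\sgn w(t,x) = \sgn(x - \xi(t)), \qquad \xi \in C([0,\infty)) \cap C^1(\R_+), \qquad \xi(0) = 0.
\end{equation}
In this case $\xi$ is determined by $w$, and the perturbation is defined by
\begin{equation}
\label{decomposition}
u(t,y) := w(t,y + \xi(t)) - W_0(y).
\end{equation}

The first theorem contains the result of \cite{LPP} on odd perturbations and shows that the symmetry is not needed.

\begin{theorem}
\label{theorem-1}
Let $u_0 \in H^2$ satisfy $u_0(0) = 0$ and $\| u_0 \|_{W^{1,\infty}} \leq \frac{1}{2}$. Then (\ref{Burgers}) has a unique solution with $w(0) = W_0 + u_0$. It has a single interface $\xi$, the perturbation $u$ belongs to $C([0,\infty),H^2)$, and
\begin{equation}
\label{final-1}
\| u(t) \|_{H^2} + t^{1/4} \left( \| u(t) \|_{W^{2,\infty}} + |\xi'(t)| \right) \leq C \| u_0 \|_{H^2}, \quad t > 0,
\end{equation}
with an absolute constant $C$. If $u_0$ is odd, then $w(t)$ is odd and $\xi \equiv 0$.
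\end{theorem}

The second theorem is the main result of \cite{LPP}, with a rate of convergence added.

\begin{theorem}
\label{theorem-2}
Fix $\alpha \in (0,1)$ and $\lambda \in (0,\alpha(1-\alpha))$, and set $\delta_0 := \frac{1}{40} [\alpha(1-\alpha) - \lambda]$. Let $u_0(0) = 0$ and $\| u_0 \|_{W^{2,\infty}_{\alpha}} \leq \delta_0$. Then (\ref{Burgers}) has a unique solution with $w(0) = W_0 + u_0$. It has a single interface $\xi$, the perturbation $u$ belongs to $C(\R_+,W^{2,\infty}_{\alpha})$, and
\begin{equation}
\label{final-2}
\| u(t) \|_{W^{2,\infty}_{\alpha}} + |\xi'(t)| \leq C_{\alpha} e^{-\lambda t} \| u_0 \|_{W^{2,\infty}_{\alpha}}, \quad t > 0,
\end{equation}
where $C_{\alpha}$ depends only on $\alpha$.
\end{theorem}

\begin{remark}
\label{rem-LPP}
The statement in \cite{LPP} is recovered as follows. For $\alpha > 0$, the space $W^{2,\infty}_{\alpha}$ is embedded in $H^2 \cap W^{2,\infty}$. If $f \in W^{2,\infty}$, then the derivative of $e^{\alpha |\cdot|} f$ jumps by $2 \alpha f(0)$ at the origin. Hence $e^{\alpha |\cdot|} f \in W^{2,\infty}$ if and only if $f \in W^{2,\infty}_{\alpha}$ and $f(0) = 0$, and the two norms are then equivalent by the Leibniz rule. In particular, $u_0(0) = 0$ is implied by the hypothesis of \cite{LPP},
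$$
\| u_0 \|_{H^2 \cap W^{2,\infty}} + \| e^{\alpha |\cdot|} u_0 \|_{W^{2,\infty}} < \delta, \qquad \alpha \in (0,\tfrac{1}{2}).
$$
Given $\epsilon > 0$, Theorem \ref{theorem-2} shows that for small enough $\delta$,
$$
\sup_{t > 0} \| u(t) \|_{H^2 \cap W^{2,\infty}} < \epsilon, \qquad
\lim_{t \to \infty} \| u(t) \|_{W^{2,\infty}} = 0, \qquad
\xi' \in L^1(\R_+) \cap L^{\infty}(\R_+),
$$
and that $u \in C(\R_+,H^2 \cap W^{2,\infty})$ and $e^{\alpha |\cdot|} u \in C(\R_+,W^{2,\infty})$. These are the conclusions of \cite{LPP}. The endpoint $t = 0$ and the centering of the weight are discussed in Remarks \ref{rem-zero} and \ref{rem-weight}.
\end{remark}

\section{Preliminary results}
\label{sec-preliminary}

Let $G(t,x) := (4\pi t)^{-1/2} e^{-x^2/(4t)}$ for $t > 0$ and $G(t,x) := 0$ for $t \leq 0$. Direct integration gives
\begin{equation}
\label{heat}
\| G_x(t) \|_{L^1} = (\pi t)^{-1/2}, \qquad \| G(t) \|_{L^2} \leq C t^{-1/4}, \qquad \| G_x(t) \|_{L^2} \leq C t^{-3/4}.
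\end{equation}
From $\int_{\R} e^{\pm x} G \, dx = e^t$ and $\int_0^{\infty} e^{-9t} |G_x| \, dt = \frac{1}{2} e^{-3|x|}$, $x \neq 0$, we also get
\begin{equation}
\label{heat-weight}
\int_{\R} e^{|x|} G(t,x) \, dx \leq 2 e^t, \qquad \int_0^{\infty} \!\! \int_{\R} e^{|x| - 9t} |G_x(t,x)| \, dx \, dt = \frac{1}{2}.
\end{equation}

We use two standard facts about the problem $f_t = f_{xx} + F$, $f(0) = f_0$ on $S_T$. First, it has at most one distributional solution in each of the spaces $L^{\infty}(S_T)$ and $C([0,T],L^2)$. Second, if $f_0 \in H^k$ and $F \in L^2((0,T),H^{k-1})$ with $k = 0$ or $k = 1$, then Duhamel's formula
\begin{equation}
\label{Duhamel}
f(t) = G(t) \ast f_0 + \int_0^t G(t-s) \ast F(s) \, ds
\end{equation}
gives a solution with
\begin{equation}
\label{regularity}
f \in C([0,T],H^k) \cap L^2((0,T),H^{k+1}), \qquad f_t \in L^2((0,T),H^{k-1}).
\end{equation}
This is the usual energy estimate for the heat equation, see \cite[Chapter 3]{LM}.

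The first lemma constructs the solution and justifies (\ref{flux-eq}). It requires neither smallness nor information about the zeros of $w$.

\begin{lemma}
\label{lem-flux}
For every $u_0 \in H^2$, equation (\ref{Burgers}) has a unique solution with $w(0) = W_0 + u_0$. Both $w - W_0$ and $q$ belong to $C([0,\infty),H^1)$, and (\ref{flux-eq}) holds with all terms in $L^2(S_T)$ for every $T$. Moreover, $w \in C^1(\R_+ \times \R)$, $w_t = q_x$, and, with $q_0 := q(0)$,
\begin{equation}
\label{qx-bounded}
\| q_x(t) - G(t) \ast q_0' \|_{L^{\infty}} \leq C t^{1/4} \sup_{s \leq t} \| q_x(s) \|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v := w - W_0$ and $g(v) := |W_0 + v| - |W_0|$. By (\ref{shock}), we have $q = v_x + g(v)$, and (\ref{Burgers}) reads $v_t = v_{xx} + g(v)_x$. For $v$ in $L^{\infty}(S_T)$ or in $C([0,T],L^2)$, the initial-value problem is equivalent to
$$
v(t) = G(t) \ast u_0 + \int_0^t G_x(t-s) \ast g(v(s)) \, ds.
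$$
We have $g(0) = 0$ and $|g(v_1) - g(v_2)| \leq |v_1 - v_2|$. By (\ref{heat}), for $T = \frac{1}{2}$ the right-hand side is a contraction in both spaces, with constant $\sqrt{2/\pi}$. The time step does not depend on the data. This gives uniqueness of bounded solutions and existence of $v \in C([0,\infty),L^2)$.

Now let $T$ be arbitrary. By (\ref{regularity}) with $k = 0$, we have $v_x \in L^2(S_T)$. Since $|g(v)_x| \leq |v_x| + 2 W_0'$, we can use (\ref{regularity}) with $k = 1$ and obtain $v \in C([0,T],H^1)$ and $v_t \in L^2(S_T)$. Hence $w$ is bounded, $q \in C([0,T],L^2)$, and $q_x = w_t \in L^2(S_T)$. The chain rule for Sobolev functions gives $|w|_t = b w_t$, so that
$$
q_t = w_{tx} + b w_t = q_{xx} + b q_x
$$
in distributions. Here $b q_x \in L^2(S_T)$ and $q_0 = u_0' + g(u_0) \in H^1$. Therefore, $q$ is given by (\ref{Duhamel}) and satisfies (\ref{regularity}) with $k = 1$. In particular,
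$$
q_x(t) - G(t) \ast q_0' = \int_0^t G_x(t-s) \ast (b q_x)(s) \, ds,
$$
and (\ref{qx-bounded}) follows from (\ref{heat}). The value of the last integral at $(t,x)$ is the pairing of $b q_x \in L^{\infty}((0,T),L^2)$ with a reflected translate of $G_x \in L^1((-\infty,T),L^2)$. By continuity of translations, it is continuous in $(t,x)$. Thus $w_t = q_x$ and $w_x = 1 + q - |w|$ are continuous for $t > 0$.
\end{proof}

Since $v_x(t) = q(t) - g(v(t)) \in H^1$, we have $v(t) \in H^2$ for every $t$. Any time can therefore serve as the initial time. The next two lemmas apply to the flux $q$ of Lemma \ref{lem-flux} and use only that $|b| \leq 1$. The first is the weak comparison principle, proved by Stampacchia's truncation.

\begin{lemma}
\label{lem-comparison}
Let $\Phi \geq 0$ be continuous on $[0,\infty) \times \R$, with $\Phi_t, \Phi_x \in L^2(S_T)$ for every $T$. Assume that $\Phi_t \geq \Phi_{xx} + b \Phi_x$ in $\mathcal{D}'(\R)$ for almost every $t$. If $|q_0| \leq \Phi(0)$, then $|q| \leq \Phi$. In particular, $\| q(t) \|_{L^{\infty}}$ is nonincreasing.
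\end{lemma}

\begin{proof}
Let $h := \pm q - \Phi$ and $z := \max\{h,0\}$. Then $0 \leq z \leq |q|$, $z \in H^1(S_T)$, and $z(0) = 0$. Testing $h_t \leq h_{xx} + b h_x$ with $z(t)$ gives
$$
\frac{1}{2} \frac{d}{dt} \| z \|_{L^2}^2 \leq - \| z_x \|_{L^2}^2 + \| z_x \|_{L^2} \| z \|_{L^2} \leq \frac{1}{4} \| z \|_{L^2}^2,
$$
so that $z = 0$ by Gronwall's inequality. For the last assertion, take $\Phi$ constant.
\end{proof}

The second transfers weighted bounds from $q$ to $q_x$.

\begin{lemma}
\label{lem-gradient}
Let $p \in \{2,\infty\}$ and $q_0' \in L^p$. Let $\rho > 0$ satisfy
\begin{equation}
\label{weight}
\rho(t,x) \leq e^{|t-s| + |x-x'|} \rho(s,x'), \qquad t,s \geq 0, \quad x,x' \in \R.
\end{equation}
Then
$$
\sup_{t \geq 0} \| \rho(t) q_x(t) \|_{L^p} \leq 4 \| \rho(0) q_0' \|_{L^p} + 10 \sup_{t \geq 0} \| \rho(t) q(t) \|_{L^p}.
$$
\end{lemma}

\begin{proof}
The weights $\min\{\rho,n\}$ also satisfy (\ref{weight}), so we may assume that $\rho$ is bounded. Let $N(f) := \sup_{t \leq T} \| \rho(t) f(t) \|_{L^p}$. Then $N(q_x) < \infty$ by Lemma \ref{lem-flux}. Formula (\ref{Duhamel}) for $e^{10 t} q$ gives
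$$
q_x(t) = e^{-10 t} G(t) \ast q_0' + \int_0^t e^{-10(t-s)} G_x(t-s) \ast (b q_x + 10 q)(s) \, ds.
$$
Multiply by $\rho(t,x)$ and move the weight inside the integrals by (\ref{weight}). Young's inequality and (\ref{heat-weight}) yield
$$
N(q_x) \leq 2 \| \rho(0) q_0' \|_{L^p} + \frac{1}{2} \left[ N(q_x) + 10 N(q) \right].
$$
It remains to absorb $\frac{1}{2} N(q_x)$ and let $T \to \infty$.
\end{proof}

The last lemma recovers the interface and the perturbation from the flux.

\begin{lemma}
\label{lem-interface}
Let $u_0 \in H^2$ satisfy $u_0(0) = 0$ and $\| u_0 \|_{W^{1,\infty}} \leq \frac{1}{2}$. Then $w$ has a single interface $\xi$, and
\begin{equation}
\label{speed}
|\xi'(t)| \leq 2 \| q_x(t) \|_{L^{\infty}}, \quad t > 0.
\end{equation}
The function $Q(t,y) := q(t,y + \xi(t))$ satisfies, for $t \geq 0$,
\begin{equation}
\label{Q-u}
Q = u_y + \sgn(y) u, \qquad Q_y = u_{yy} + \sgn(y) u_y.
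\end{equation}
Moreover, $u(t) = \mathcal{R} Q(t)$, where the linear operator
$$
(\mathcal{R} f)(y) := \int_0^y e^{-|y - \eta|} f(\eta) \, d\eta
$$
is bounded from $H^1$ to $H^2$ and from $W^{1,\infty}_{\alpha}$ to $W^{2,\infty}_{\alpha}$ for every $\alpha \in [0,1)$.
\end{lemma}

\begin{proof}
We have $|q_0| \leq |u_0'| + |u_0| \leq \frac{1}{2}$, so that $|q| \leq \frac{1}{2}$ by Lemma \ref{lem-comparison}. For each $t \geq 0$, the function $w(t)$ is $C^1$, tends to $\pm 1$ at $\pm \infty$, and has slope $w_x = 1 + q \geq \frac{1}{2}$ at each of its zeros. Two consecutive zeros cannot both have positive slope. Hence there is exactly one zero $\xi(t)$, with $\xi(0) = 0$, and $\sgn w = \sgn(x - \xi(t))$. The function $\xi$ is continuous on $[0,\infty)$ because $w$ is continuous and changes sign at $\xi(t)$. By the implicit function theorem, $\xi \in C^1(\R_+)$ and
\begin{equation}
\label{dynamics}
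\xi'(t) = - \frac{w_t(t,\xi(t))}{w_x(t,\xi(t))} = - \frac{q_x(t,\xi(t))}{1 + q(t,\xi(t))},
\end{equation}
which gives (\ref{speed}).

Since $|W_0 + u| = \sgn(y) (W_0 + u)$, the first identity in (\ref{Q-u}) follows from (\ref{flux}) and (\ref{shock}). The second is its derivative, in which no Dirac mass appears because $u(t,0) = 0$. Solving the first identity with $u(t,0) = 0$ gives $u = \mathcal{R} Q$.

Finally, $|\mathcal{R} f| \leq e^{-|\cdot|} \ast |f|$, so that $\mathcal{R}$ is bounded on $L^2$ and on $L^{\infty}_{\alpha}$ for $\alpha \in [0,1)$. The bounds on the derivatives follow from $(\mathcal{R} f)' = f - \sgn(y) \mathcal{R} f$ and $(\mathcal{R} f)'' = f' - \sgn(y) (\mathcal{R} f)'$.
\end{proof}

\begin{remark}
For $t > 0$ we have $w_{xx} = q_x - \sgn(x - \xi(t)) w_x$ with continuous $q_x$ and $w_x$. Thus $w$ is a classical solution on each side of the interface, and $w_{xx}$ jumps by $-2 w_x$ across it. In other words, $w$ solves the free-boundary problem formulated in \cite{LPP}.
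\end{remark}

\section{Asymptotic stability under $H^2$ perturbations}
\label{sec-H2}

In the absence of a weight, the decay of the flux comes from an energy identity and a Nash-type interpolation argument.

\begin{lemma}
\label{lem-energy}
Under the assumptions of Theorem \ref{theorem-1}, for every $t > 0$,
$$
\| q(t) \|_{L^2} \leq \| q_0 \|_{L^2}, \qquad \| q(t) \|_{L^{\infty}} \leq (2t)^{-1/4} \| q_0 \|_{L^2}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem-interface}, $b = \sgn(x - \xi(t))$. Multiplying (\ref{flux-eq}) by $q$ gives
$$
\frac{1}{2} \frac{d}{dt} \| q \|_{L^2}^2 + \| q_x \|_{L^2}^2 = \int_{\R} \sgn(x - \xi(t)) \, q q_x \, dx = - q(t,\xi(t))^2 \leq 0.
$$
This proves the first bound and shows that $\int_0^{\infty} \| q_x \|_{L^2}^2 \, dt \leq \frac{1}{2} \| q_0 \|_{L^2}^2$. Since $\| q(t) \|_{L^{\infty}}$ is nonincreasing and $\| q \|_{L^{\infty}}^2 \leq \| q \|_{L^2} \| q_x \|_{L^2}$, we obtain
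\[
t \| q(t) \|_{L^{\infty}}^4 \leq \int_0^t \| q(s) \|_{L^2}^2 \| q_x(s) \|_{L^2}^2 \, ds \leq \frac{1}{2} \| q_0 \|_{L^2}^4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
Lemmas \ref{lem-flux} and \ref{lem-interface} give the unique solution and its interface. By Lemma \ref{lem-energy} and Lemma \ref{lem-gradient} with $p = 2$ and $\rho = 1$, we have $\| q(t) \|_{H^1} \leq C \| q_0 \|_{H^1}$. It then follows from (\ref{heat}), (\ref{qx-bounded}), and Lemma \ref{lem-energy} that
$$
\| q(t) \|_{W^{1,\infty}} \leq C t^{-1/4} \| q_0 \|_{H^1}
$$
for $0 < t \leq 1$. The same bound for $t \geq 1$ follows from Lemma \ref{lem-energy} and Lemma \ref{lem-gradient}, the latter applied from the initial time $t = 1$ with $p = \infty$ and $\rho = t^{1/4}$.

By (\ref{Q-u}), $\| q_0 \|_{H^1} \leq 2 \| u_0 \|_{H^2}$. Hence (\ref{final-1}) follows from $u = \mathcal{R} Q$ and (\ref{speed}). Since $\xi$ is continuous, $Q \in C([0,\infty),H^1)$, and so $u \in C([0,\infty),H^2)$. If $u_0$ is odd, then $-w(t,-x)$ is a solution with the same initial data. By uniqueness, $w(t)$ is odd and $\xi \equiv 0$.
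\end{proof}

\section{Asymptotic stability under exponentially decaying perturbations}
\label{sec-exp}

Throughout this section, $u_0$ satisfies the assumptions of Theorem \ref{theorem-2}. Then $u_0 \in H^2$ and $\| u_0 \|_{W^{1,\infty}} \leq \delta_0 < \frac{1}{2}$, so that all lemmas of Section \ref{sec-preliminary} apply. By (\ref{Q-u}) at $t = 0$,
\begin{equation}
\label{M}
M := \| q_0 \|_{W^{1,\infty}_{\alpha}} \leq 2 \| u_0 \|_{W^{2,\infty}_{\alpha}} \leq 2 \delta_0.
\end{equation}
The decay of the flux is obtained by using Lemmas \ref{lem-comparison} and \ref{lem-gradient} twice, first without a weight and then with one.

\begin{lemma}
\label{lem-decay}
For every $t \geq 0$, we have $\| Q(t) \|_{W^{1,\infty}_{\alpha}} \leq 11 M e^{-\lambda t}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-comparison} gives $|q| \leq \| q_0 \|_{L^{\infty}}$, and Lemma \ref{lem-gradient} with $p = \infty$ and $\rho = 1$ gives $|q_x| \leq 10 M$. By (\ref{speed}) and (\ref{M}),
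\begin{equation}
\label{slow}
|\xi'(t)| \leq 20 M \leq \alpha (1 - \alpha) - \lambda, \quad t > 0.
\end{equation}
Define
$$
\rho(t,x) := e^{\lambda t + \alpha |x - \xi(t)|}, \qquad \Phi := \| q_0 \|_{L^{\infty}_{\alpha}} \, \rho^{-1}.
$$
By (\ref{slow}), $\rho$ satisfies (\ref{weight}) and $\Phi_t, \Phi_x \in L^2(S_T)$. Since $b = \sgn(x - \xi(t))$, we have
$$
\Phi_t = (\alpha b \xi' - \lambda) \Phi, \qquad b \Phi_x = - \alpha \Phi, \qquad \Phi_{xx} \leq \alpha^2 \Phi.
$$
The last inequality holds because the corner of $\Phi$ at $\xi(t)$ contributes a nonpositive multiple of the Dirac mass. Using (\ref{slow}) again, we obtain
$$
\Phi_t - \Phi_{xx} - b \Phi_x \geq \left[ \alpha (1 - \alpha) - \lambda - \alpha |\xi'| \right] \Phi \geq 0.
$$
As $|q_0| \leq \Phi(0)$, Lemma \ref{lem-comparison} gives $\rho |q| \leq \| q_0 \|_{L^{\infty}_{\alpha}} \leq M$. Lemma \ref{lem-gradient} with $p = \infty$ then gives $\rho |q_x| \leq 10 M$.
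\end{proof}

Continuity in time is read off from Duhamel's formula.

\begin{lemma}
\label{lem-continuity}
We have $Q \in C(\R_+,W^{1,\infty}_{\alpha})$.
\end{lemma}

\begin{proof}
Fix $T > 0$. By Lemma \ref{lem-decay} and the boundedness of $\xi$ on $[0,T]$, the function $F(s) := (b q_x)(s)$ is bounded in $L^{\infty}_{\alpha}$ for $s \in (0,T)$. For $j = 0,1$ and $0 < t < T$, formula (\ref{Duhamel}) gives
\begin{equation}
\label{Q-Duhamel}
\begin{split}
\partial_y^j Q(t,y) = {} & \int_{\R} \partial_x^j G(t,z + \xi(t)) \, q_0(y-z) \, dz \\
& + \iint_{S_T} \partial_x^j G(t-s,z + \xi(t)) \, F(s,y-z) \, dz \, ds.
\end{split}
\end{equation}
Since $e^{\alpha |y|} \leq e^{|z|} e^{\alpha |y-z|}$, it suffices to check that the two kernels depend continuously on $t$ in $L^1(\R,e^{|z|} dz)$ and in $L^1(S_T,e^{|z|} dz \, ds)$ respectively. For the first kernel, this follows from dominated convergence. For the second, it follows from continuity of translations, because $e^{|x|} \partial_x^j G$ is integrable on $(-\infty,T) \times \R$ by (\ref{heat-weight}).
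\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-2}]
Lemmas \ref{lem-flux} and \ref{lem-interface} give the unique solution and its interface. Since $u = \mathcal{R} Q$ and $\mathcal{R}$ is bounded from $W^{1,\infty}_{\alpha}$ to $W^{2,\infty}_{\alpha}$, the bound (\ref{final-2}) follows from Lemma \ref{lem-decay}, (\ref{speed}), and (\ref{M}). The continuity of $u$ follows from Lemma \ref{lem-continuity}.
\end{proof}

\begin{remark}
\label{rem-zero}
Continuity in $W^{2,\infty}$ has to be understood on the open half-line, both here and in \cite{LPP}. Indeed, $Q_y(t)$ is a continuous function for $t > 0$. By (\ref{Q-u}), continuity at $t = 0$ would force $q_0' = u_0'' + \sgn(y) u_0'$ to be continuous, which is not implied by the hypotheses.

If $e^{\alpha |\cdot|} q_0'$ is uniformly continuous, then the first term in (\ref{Q-Duhamel}), which equals $(G(t) \ast q_0^{(j)})(y + \xi(t))$, tends to $q_0^{(j)}$ in $L^{\infty}_{\alpha}$ as $t \to 0$, while the second term tends to zero. In this case $u \in C([0,\infty),W^{2,\infty}_{\alpha})$, and $\xi \in C^1([0,\infty))$ by (\ref{dynamics}).
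\end{remark}

\begin{remark}
\label{rem-weight}
The statement in \cite{LPP} displays the weight $e^{\alpha |y + \xi(t)|}$, whereas the proof given there uses $e^{\alpha |y|}$, as we do. The ratio of the two weights belongs to $C([0,\infty),L^{\infty})$, so Theorem \ref{theorem-2} also gives
$$
e^{\alpha |\cdot + \xi(t)|} \, \partial_y^j u \in C(\R_+,L^{\infty}), \qquad j = 0,1,2.
$$
With this centering the weight must stay outside the derivatives, since the product $e^{\alpha |y + \xi(t)|} u(t,y)$ has a corner at $y = -\xi(t)$ whenever $u(t,-\xi(t)) \neq 0$.
\end{remark}

\section{Conclusion}
\label{sec-conclusion}

In terms of the total flux, the stability problem for the standing shock becomes a linear equation with a bounded drift. The main theorem of \cite{LPP} follows by comparing the flux with two explicit functions. Theorem \ref{theorem-1} shows, in addition, that convergence to the shock in the frame of its interface needs no weight.

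Two questions are not addressed here. First, Theorem \ref{theorem-1} does not assert that $\xi(t)$ has a limit. For uniformly convex fluxes, convergence of the shock position is characterized in \cite{DYY}, and one may ask for a similar criterion for (\ref{Burgers}). Second, the supersolution in Lemma \ref{lem-decay} and the sign in Lemma \ref{lem-energy} rely on the interface being unique. It would be interesting to combine them with the coalescence results of \cite{LPdR,PdR} in order to treat large perturbations.

\end{document}
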